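# Causal localization observables for interacting relativistic particles on Cauchy surfaces of Minkowski spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that causal localization is compatible with interaction in 3+1 dimensions. Two Klein-Gordon particles of equal mass are coupled, in the manner of Bakamjian and Thomas, by any smooth short-range interaction that keeps the mass operator positive. We construct a joint position POVM on every spacelike Cauchy surface. The family is Poincaré covariant, coherent and exactly causal. It is the flux of a conserved tensor current which is positive on spacelike configurations. At bounded energy, its Wasserstein distance from the Newton-Wigner distribution is bounded uniformly in the state and in time, so it reproduces the scattering of the system. For arbitrary particle number we prove a weaker statement: every Poincaré invariant scattering operator, particle production included, is reproduced at infinite times by a covariant causal localization.

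## 1 Introduction

### 1.1 The issue of spatial localization in the presence of interactions

The Newton-Wigner operators [NW] are the natural sharp position observables of a massive particle. By Hegerfeldt's theorems [H], their probabilities spread faster than light, and one is led to positive operator valued measures (POVMs). Castrigiano [C1] formulated the condition these must meet: the probability of a region cannot exceed that of its region of influence. Solutions exist for Dirac and Weyl fermions [C1] and for the Klein-Gordon particle [GGP, C2, M1].

De Rosa and Moretti [DM] passed from hyperplanes to all spacelike Cauchy surfaces. They showed that coherent families of POVMs obey a *general causality condition* (GCC). They also built such families from conserved currents and related them to the Newton-Wigner operators. Later work reaches achronal sets [CDM] and the free quantum field [M2].

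All these results concern free particles, or locate a whole system as a single point [C3]. The following question remains.

*Can the constituents of an interacting relativistic system be localized covariantly and causally?*

In terms of currents, one asks for a tensor $j^{\mu\nu}(x_1,x_2)$ which is quadratic in the state, conserved in both arguments, and positive on spacelike pairs. This is the form that the Born rule takes on curved surfaces [DGMZ, LT]. Lienert [L2] singles it out as the central requirement on a relativistic many-particle theory.

Several known results are negative. Canonical positions have invariant world lines only for free particles [CJS], and multi-time Dirac equations admit no interaction potentials [PT]. The two-body Dirac equations have conserved currents, but their positivity needs further restrictions [L2]. For multi-time integral equations, local conservation fails in general [L3]. Contact interactions do provide examples, but in 1+1 dimensions [L1].

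The question has content only together with a requirement of accuracy. A free observable transported by the incoming wave operator is covariant and causal on scattering states, but it follows the incoming trajectories forever. The observable must follow the actual particles, before and after the collision.

For two particles of equal mass we answer the question affirmatively. The achievements of this work are the following.

1. **Theorem 13**: *Every Bakamjian-Thomas system of two Klein-Gordon particles of equal mass, with a short-range interaction, has a covariant joint localization observable on all spacelike Cauchy surfaces. It satisfies GCC and is the flux of a positive conserved tensor current.*
2. **Theorem 15** and **Corollary 16**: *At bounded energy this observable stays within a bounded distance of the Newton-Wigner positions, uniformly in the state and in time. It yields the correct incoming and outgoing velocity distributions.*
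3. **Theorem 17**: *Every Poincaré invariant scattering operator on the Klein-Gordon Fock space has a covariant causal localization with the correct incoming and outgoing velocity distributions.*

The symmetrized product of two conserved one-particle currents is conserved, but it need not be positive. The position of one particle before a collision does not commute with that of the other after it, even at large scales. Two unsharp detectors at spacelike separation can be sensitive to both.

We remove this conflict by merging the two positions into their midpoint when the particles are close. Near the rest frame of the pair, a collision barely affects the midpoint. What remains is a small negative part at each resolution. A mixture of all resolutions absorbs it exactly, and an average over frames restores covariance.

The merging map is modelled on Graf's vector field in many-body scattering [G]. Lemma 4 is a maximal velocity bound of a known kind [APSS], proved by the method of Combes and Thomas [CT]. Averaging over a group is the usual way of producing covariant POVMs.

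### 1.2 Structure of the paper

Section 2 describes the interacting system. Section 3 defines the observables and derives causality from a current. Section 4 constructs the current near the rest frame, and Section 5 makes it covariant. Section 6 concerns the Newton-Wigner operators, and Section 7 arbitrary particle number. A discussion follows in Section 8. The appendix proves three technical lemmata.

### 1.3 General definitions, notations, and conventions

The speed of light and $\hbar$ equal 1, and events are written $x=(t,\vec x)$. Spacelike Cauchy surfaces $S$ are smooth. Each is a graph $t=\tau_S(\vec x)$ with $|\nabla\tau_S|<1$ [DM]. The plane of time $t$ is $\Sigma_t$. We put
$$\mathcal C=\{(x_1,x_2): |t_1-t_2|\le|\vec x_1-\vec x_2|\},$$
and denote by $\mathcal N$ the cone of nonzero covectors $n$ with $|\vec n|\le n_0$.

Further, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\operatorname{Re}B=(B+B^*)/2$. The Schwartz space is $\mathcal S$. An operator is $O(D^{-\infty})$ if its norm is $O(D^{-n})$ for every $n$.

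## 2 Two interacting Klein-Gordon particles

### 2.1 The Bakamjian-Thomas representation

Let $m>0$, $\omega(p)=\sqrt{m^2+|p|^2}$ and $\mathcal H=L^2(\mathbb R^6,d^3p_1d^3p_2)$. The free representation of the proper orthochronous Poincaré group is $U_0$, with Hamiltonian $H_0=\omega(p_1)+\omega(p_2)$. The Newton-Wigner operators are $X_i=i\nabla_{p_i}$. Put
$$P=p_1+p_2,\quad k=p_1-p_2,\quad R=\tfrac12(X_1+X_2)=i\nabla_P,\quad r=\tfrac12(X_1-X_2)=i\nabla_k .$$

Let $q$ be the momentum of the first particle after the pure boost to the rest frame of the pair, and $M_0=2\omega(q)$. Then
$$k=2q+\frac{2(q\cdot P)P}{M_0\big(M_0+\sqrt{M_0^2+|P|^2}\big)}.\tag{1}$$
This change of variables identifies $\mathcal H$ with $L^2(d^3P)\otimes L^2(d^3q)$. Its fibres $\mathcal W_P:L^2(d^3q)\to L^2(d^3k)$ satisfy $\mathcal W_{-P}=\mathcal W_P$.

For $\mu>0$ and a Lorentz transformation $\Lambda$, define
$$(u_\Lambda(\mu)\phi)(P,q)=\sqrt{e'/e}\;\phi(P',\mathcal R^{-1}q).\tag{2}$$
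Here $e=\sqrt{\mu^2+|P|^2}$, $(e',P')=\Lambda^{-1}(e,P)$, and $\mathcal R=\mathcal R(\Lambda,P,\mu)$ is the Wigner rotation. Setting $\mu=M_0$, fibrewise in the spectral decomposition, gives $U_0(\Lambda)$.

**Definition 1.** A **short-range interaction** is a bounded selfadjoint operator $V$ on $L^2(d^3q)$ which commutes with rotations and has the following properties, where $Y=i\nabla_q$.

(a) For every $n$, the operator $\langle Y\rangle^nV\langle Y\rangle^n$ is bounded and $V$ preserves the domain of $M_0^n$.

(b) $M:=M_0+V$ has a strictly positive lower bound. ■

Radial Schwartz potentials $V(Y)$ satisfy (a), and so do Schwartz integral kernels. No smallness is assumed beyond (b), and bound states are allowed.

Setting $\mu=M$ in (2), with Hamiltonian $H=\sqrt{M^2+|P|^2}$, gives a unitary positive-energy representation $U$ [BT]. Spatial translations and rotations are unchanged. We fix $V$ until the end of Section 6.

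### 2.2 Quasi-local operators

In the position representation, let $Q,Q'$ range over the unit lattice cubes of $\mathbb R^6$. The algebra $\mathfrak B$ consists of the operators with
$$\|1_QB1_{Q'}\|\le C_n(1+\operatorname{dist}(Q,Q'))^{-n}\quad\text{for all }n.$$
It contains every bounded operator whose iterated commutators with $X=(X_1,X_2)$ are bounded. The ideal $\mathfrak J$ consists of those $B$ with $\langle r\rangle^nB\in\mathfrak B$ for all $n$. Its elements act only when the particles are close.

A family is *bounded* in $\mathfrak B$ or $\mathfrak J$ if these constants are uniform. If $\alpha$ is a Lipschitz function of $X$, block estimates show that $B\mapsto[B,\alpha]$ preserves both classes, with bounds proportional to $\operatorname{Lip}\alpha$.

A *cutoff* is an operator $G=G(P,M)$ with $G\in C_c^\infty(\mathbb R^3\times(0,\infty))$ real. We write $G_0=G(P,M_0)$.

**Lemma 2.** *For $g\in C_c^\infty(\mathbb R)$, the operator $g(M)-g(M_0)$ has a Schwartz kernel which depends continuously on $g$. Every cutoff satisfies $G\in\mathfrak B$ and $G-G_0\in\mathfrak J$.*

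**Lemma 3.** *For every cutoff $G$ and $n\in\mathbb N$, the operator $\langle X_i\rangle^nU(\Lambda)G\langle X_i\rangle^{-n}$ is bounded, locally uniformly in $\Lambda$.*

**Lemma 4.** *Let $\alpha$ be a real Lipschitz function of $X$, and let $g=g^*\in\mathfrak B$ satisfy $\|[g,\alpha]\|\le c_1\le1$. For $\beta>0$, $|t|\le D$ and $s\in\mathbb R$,*
$$1(\alpha\ge s+c_1|t|+\beta D)\,e^{itg}\,1(\alpha\le s)=O(D^{-\infty}).$$
*The constants depend only on $\beta$, on $\operatorname{Lip}\alpha$ and on the $\mathfrak B$-bounds of $g$.*

*Proofs.* See Appendix A. □

## 3 Two-particle Cauchy localization observables and causal tensor currents

The next definition is the two-particle form of the notions of [DM].

**Definition 5.** A **two-particle Cauchy localization observable** assigns to each spacelike Cauchy surface $S$ a normalized POVM $\mathsf A_S$ on $S\times S$. Each $\mathsf A_S$ is absolutely continuous with respect to the volume measure, and the family is **coherent**: $\mathsf A_S(\Delta)=\mathsf A_{S'}(\Delta)$ if $\Delta\subset(S\cap S')^2$.

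It is **covariant** if $U(g)\mathsf A_S(\Delta)U(g)^*=\mathsf A_{gS}(g\Delta)$ for all Poincaré transformations $g$.

The **region of influence** $\Delta'\subset S'\times S'$ of $\Delta\subset S\times S$ consists of the pairs $(y_1,y_2)$ such that, for some $(x_1,x_2)\in\Delta$, one has $y_i\in J^+(x_i)\cup J^-(x_i)$ for both $i$. The family satisfies **GCC** if
$$\mathsf A_S(\Delta)\le\mathsf A_{S'}(\Delta')$$
whenever both sets are measurable. ■

GCC implies coherence, since $\Delta'=\Delta$ when $\Delta\subset(S\cap S')^2$. It also makes each marginal a spacelike Cauchy localization observable in the sense of [DM].

**Definition 6.** A **causal tensor current** is a smooth real field $j^{\mu\nu}(x_1,x_2)$ such that
$$\partial_{x_1^\mu}j^{\mu\nu}=0=\partial_{x_2^\nu}j^{\mu\nu},$$
and such that $j(n_1,n_2):=j^{\mu\nu}n_{1\mu}n_{2\nu}>0$ on $\mathcal C$ for all $n_1,n_2\in\mathcal N$. Its **flux measure** on $S\times S$ is $j(n_S(x_1),n_S(x_2))\,d^3x_1d^3x_2$, where $n_S=(1,-\nabla\tau_S)$. ■

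**Proposition 7.** *Let $j$ be a causal tensor current. For any $S,S'$ there is a diffeomorphism $S\times S\to S'\times S'$ which preserves the flux measure and maps every $\Delta$ into $\Delta'$. Hence the total flux is independent of $S$, and the flux measures satisfy the inequality of GCC.*

*Proof.* Put $\sigma=\tau_{S'}-\tau_S$, $\tau_s=\tau_S+s\sigma$ and $n_s=(1,-\nabla\tau_s)$ for $0\le s\le1$. Evaluate $j$ at the points $(\tau_s(\vec x_i),\vec x_i)$, which form a pair in $\mathcal C$. Define
$$\varrho_s=j(n_s(\vec x_1),n_s(\vec x_2)),\qquad w_1^\mu=j^{\mu\nu}n_{s\nu}(\vec x_2),\qquad w_2^\nu=j^{\mu\nu}n_{s\mu}(\vec x_1).$$
Then $\varrho_s>0$, and the $w_i$ are future directed and timelike. The conservation laws give
$$\partial_s\varrho_s+\textstyle\sum_i\operatorname{div}_i\big(\sigma(\vec x_i)\vec w_i\big)=0.$$

Consider the flow $d\vec x_i/ds=\sigma(\vec x_i)\vec w_i/\varrho_s$. The curves $s\mapsto(\tau_s(\vec x_i),\vec x_i)$ have tangent $\sigma w_i/\varrho_s$. Zeros of $\sigma$ are rest points for $\vec x_i$, so $\sigma(\vec x_i(s))$ keeps its sign. Each curve is therefore constant or timelike, and it lies between $S$ and $S'$.

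The part of a causal cone cut off by a Cauchy surface is compact. Hence the flow exists on $[0,1]$ in both directions. By the continuity equation, it carries $\varrho_0$ to $\varrho_1$. □

## 4 A causal tensor current near the rest frame of the pair

Fix $E>m+2$ and put
$$c=\big(1-m^2(E+1)^{-2}\big)^{1/2},\quad c_1=\tfrac12(1+c),\quad\beta=\tfrac1{20}(1-c_1),\quad\rho=2+1/\beta .$$
Choose a smooth nondecreasing function $\theta$ which vanishes on $[0,\rho]$, equals 1 on some $[\rho',\infty)$, and satisfies $s\theta'(s)\le(1-c)/8$. Put $\lambda=\rho'/\beta$.

Choose also a smooth $F$ with $0\le F'\le1$, equal to the identity below $E$ and constant above $E+1$. Then $\tilde\omega:=F\circ\omega$ satisfies $|\nabla\tilde\omega|\le c$. All these objects depend on $E$ only.

### 4.1 Truncated dynamics and merged positions

**Lemma 8.** *For every $\delta>0$ there are $\vartheta>0$, a cutoff $\chi$, a selfadjoint $h\in\mathfrak B$, and a real function $h_0(p_1,p_2)$ with bounded derivatives of all orders, with the following properties. Let $\Pi$ be the spectral projector of $\{M\le E-1,\ |P|\le\vartheta\}$.*

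*(a) $0\le\chi\le1$ and $\chi\Pi=\Pi$. The operator $h$ commutes with $P$ and $\chi$, and $h\chi=H\chi$.*

*(b) $W:=h-h_0\in\mathfrak J$, and $h_0\chi_0=(\tilde\omega(p_1)+\tilde\omega(p_2))\chi_0$.*

*(c) $|\nabla_kh_0|\le c$, $|\nabla_Ph_0|\le\delta$, and $\|[h,e\cdot R]\|\le\delta$ for unit vectors $e$.*

*Proof.* Let $\tilde h(P)=\mathcal W_PF(\sqrt{M^2+|P|^2})\mathcal W_P^*$, and define $\tilde h_0(P)$ in the same way with $M_0$. By Lemma 2, the difference is a smooth family of Schwartz kernels. Both families are norm smooth and *even* in $P$, so their derivatives are $O(|P|)$ near zero.

Take a smooth 1-Lipschitz map $\pi$ of $\mathbb R^3$, with bounded derivatives, which is the identity for $|P|\le2\vartheta$ and satisfies $|\pi|\le3\vartheta$. Let $h$ and $h_0$ have fibres $\tilde h(\pi P)$ and $\tilde h_0(\pi P)$. For small $\vartheta\le1/4$, (c) holds. Finally take $\chi$ equal to 1 on the spectral set of $\Pi$ and supported in $\{|P|\le2\vartheta,\ \mu\le E-\frac12\}$. □

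We always take $\delta\le(1-c)/8$. Let $\gamma(r)=\theta(|r|)r$. For a resolution $\ell\ge1$, define the **merged positions**
$$Z_1=R+\ell\gamma(r/\ell),\qquad Z_2=R-\ell\gamma(r/\ell).\tag{3}$$
They are uniformly Lipschitz functions of $X$. Both equal $R$ where $|r|\le\rho\ell$, and $Z_i=X_i$ where $|r|\ge\rho'\ell$. Everywhere $|Z_i-X_i|\le\rho'\ell$ and $|Z_1-Z_2|\le2|r|$.

A *symbol* is a smooth function $a(y,p)$ on $\mathbb R^{12}$ with all derivatives bounded, and $\operatorname{Op}(a)$ is the Weyl quantization of $a(X/\ell,p)$. Inside symbols, $R$ and $r$ denote the corresponding combinations of $y$.

We use the following standard facts [Z, Chapters 4, 11, 13]. They are uniform on bounded sets of symbols, and $g(p)$ denotes a real symbol.

- **(S1)** $\operatorname{Op}(a)\operatorname{Op}(a')=\operatorname{Op}(a'')$, with $\ell(a''-aa')$ bounded as a symbol. Also $i[g,\operatorname{Op}(a)]=\ell^{-1}\operatorname{Op}(\nabla g\cdot\nabla_ya)+O(\ell^{-2})$.
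- **(S2)** As $\ell\to\infty$, $\|\operatorname{Op}(a)\|\le\sup|a|+o(1)$. If $a\ge0$, then $\operatorname{Op}(a)\ge-o(1)$.
- **(S3)** For bounded $t/\ell$, one has $e^{itg}\operatorname{Op}(a)e^{-itg}=\operatorname{Op}(a_t)$, with $\ell\big(a_t-a(y+t\nabla g/\ell,p)\big)$ bounded as a symbol.
- **(S4)** $\operatorname{Op}(a)$ is bounded in $\mathfrak B$. If $a$ vanishes for $|r|\le1$, its products with elements of $\mathfrak J$ are $O(\ell^{-\infty})$.

Since $\gamma$ vanishes near zero and $W\in\mathfrak J$, the velocities are
$$\dot Z_{1,2}:=i[h,Z_{1,2}]=i[h,R]\pm\operatorname{Op}\big(D\gamma(r)\nabla_kh_0\big)+O(1/\ell).\tag{4}$$
Thus $\|[h,e\cdot Z_i]\|\le c_1$ for large $\ell$, and the same holds for $h_0$.

### 4.2 Conserved currents at fixed resolution

Fix $0\le f\in C_c^\infty(\mathbb R^3)$ with integral 1, supported in the unit ball, and with $f\ge f_0>0$ on the ball of radius $1/2$. Put $\varrho_i(\vec x)=f((\vec x-Z_i)/\ell)$. Let $\vec\jmath_i(\vec x)$ be the operator with distributional kernel
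$$\dot Z_i(X,X')\int_0^1f\Big(\frac{\vec x-sZ_i(X)-(1-s)Z_i(X')}{\ell}\Big)ds.\tag{5}$$
The fundamental theorem of calculus gives $i[h,\varrho_i]=-\operatorname{div}\vec\jmath_i$.

Writing $f$ as a Fourier integral expresses $\vec\jmath_i$ as an absolutely convergent integral of $\dot Z_i$ between unitary exponentials of $Z_i/\ell$. Hence $\vec\jmath_i$ is selfadjoint, bounded in $\mathfrak B$, and equal to $\varrho_i\dot Z_i+O(1/\ell)$. Its kernel vanishes unless the segment from $Z_i(X)$ to $Z_i(X')$ passes within $\ell$ of $\vec x$.

By Lemma 8(a), the operator fields
$$\mathsf J_{i,\ell}(t,\vec x)=\ell^{-3}e^{itH}\chi\,\big(\varrho_i(\vec x),\vec\jmath_i(\vec x)\big)\,\chi e^{-itH}\tag{6}$$
are conserved and translation covariant. They are norm smooth, with derivatives bounded uniformly in $\ell$.

### 4.3 The basic inequality

Fix $(x_1,x_2)\in\mathcal C$ and $n_i=(1,\vec n_i)\in\mathcal N$. By translation covariance we may take $t_1=0$ and $t_2=T$. Then $|T|\le D:=|\vec x_1-\vec x_2|$. Put
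$$B_i=\varrho_i(\vec x_i)+\vec n_i\cdot\vec\jmath_i(\vec x_i),\qquad I_1=\chi B_1\chi,\qquad I_2=e^{iTh}\chi B_2\chi e^{-iTh},$$
so that $I_i=\ell^3n_{i\mu}\mathsf J^\mu_{i,\ell}(x_i)$. Errors will be measured by the six commuting operators
$$\xi=\mathcal T\,(X_1-\vec x_1,\,X_2-\vec x_2)\,\mathcal T^*,\qquad\mathcal T=e^{iT\tilde\omega(p_2)},$$
which do not depend on $\ell$. Fix a smooth $\varphi:\mathbb R^6\to[0,1]$, equal to 1 on the ball of radius $1/32$ and supported in that of radius $1/16$.

We also need free comparison operators. Define $B_i^\circ$ like $B_i$, with $h_0$ in place of $h$. If $D\ge\lambda\ell$, also put $X_i$ in place of $Z_i$. Set
$$I_i^\circ=\chi_0B_i^\circ\chi_0,\qquad I_2^\circ(t)=e^{ith_0}I_2^\circ e^{-ith_0}.$$

All estimates below are uniform in $x_i$ and $n_i$, for fixed $E$ and $\delta$. A family $B$ is called **$L$-confined** if $\langle\xi/L\rangle^nB\langle\xi/L\rangle^n$ is uniformly bounded for every $n$.

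**Lemma 9.** *(a) If $L\ge\max(\ell,|T|)$, then $I_1I_2$, $I_1^\circ I_2^\circ(T)$, $\chi^2\varphi(\xi/\ell)\chi^2$ and $\chi_0^2\varphi(\xi/\ell)\chi_0^2$ are $L$-confined.*

*(b) If $B=B^*$ is $L$-confined and $B\ge-\eta$ with $0<\eta\le1$, then $B\ge-C_K\eta^{1/3}\langle\xi/L\rangle^{-K}$ for every $K$.*

*Proof.* (a) Let $w=\langle(X_1-\vec x_1)/L\rangle^a\langle(X_2-\vec x_2)/L\rangle^b$ with $a,b\in\mathbb Z$. Block estimates give $wgw^{-1}-g=O(1/L)$ for $g\in\mathfrak B$. So $we^{itg}w^{-1}$ is bounded when $g=g^*$ and $|t|\le L$. Taking $g=\tilde\omega(p_2)$ shows that weights in $\xi/L$ and in $(X-\vec x)/L$ are equivalent.

By the support property of (5), $B_i$ and $B_i^\circ$ absorb any power of $\langle(X_i-\vec x_i)/L\rangle$. The factor $\varphi(\xi/\ell)$ absorbs any power of $\langle\xi/L\rangle$. All other factors preserve the weights.

(b) Put $w=\langle\xi/L\rangle^{K/2}$. The compression of $wBw$ to $\{w\le s\}$ is at least $-\eta s^2$. The remainder has norm at most $2\|w^2Bw^2\|/s$. Take $s=\eta^{-1/3}$. □

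The next lemma says that no collision can take place between two well separated detections.

**Lemma 10.** *If $\ell$ is large and $D\ge\ell/\beta$, then $I_1I_2=I_1^\circ I_2^\circ(T)+O(D^{-\infty})$.*

*Proof.* Put $\sigma=\beta D\ge\ell$, $e=(\vec x_2-\vec x_1)/D$ and $\alpha_i=e\cdot(Z_i-\vec x_1)$. All statements in this proof hold up to $O(D^{-\infty})$.

An operator *lives* in a set of positions if multiplying it on either side by the indicator of that set leaves it unchanged. It *moves* $\alpha$ by at most $s$ if it does not connect $\{\alpha\le a\}$ with $\{\alpha\ge a+s\}$, in either direction, for any $a$. A bounded family in $\mathfrak B$ moves Lipschitz functions of $X$ by less than any fixed fraction of $\sigma$. For $|t|\le D$ we have four facts.

(i) The operators $e^{ith}$ and $e^{ith_0}$ move $\alpha_i$ by at most $c_1|t|+\sigma$. This is Lemma 4.

(ii) The operators $\chi B_i\chi$ and $I_i^\circ$ live in $|Z_i-\vec x_i|\le3\sigma$. This follows from the support of (5), using $\rho'\ell\le\sigma$ when $D\ge\lambda\ell$. Hence $I_2^\circ(t)$ lives in $\alpha_2\ge D-c_1|t|-4\sigma$.

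(iii) The operators $W$ and $\chi B_i\chi-I_i^\circ$ live in $|\alpha_1-\alpha_2|\le3\sigma$. Indeed, replacing $h,\chi$ by $h_0,\chi_0$ produces a bounded family in $\mathfrak J$. Replacing $Z_i$ by $X_i$ alters the kernel of $B_i$ only if one of its arguments has $|r|\le\rho'\ell$.

(iv) The operator $I_2^\circ(t)$ moves $\alpha_1$ by at most $3\sigma$. If $D<\lambda\ell$, then (S1), (S3) and (S4) show that it is bounded in $\mathfrak B$. If $D\ge\lambda\ell$, then $I_2^\circ$ commutes with $p_1$, and Lemma 8(b) gives
$$I_2^\circ(t)=e^{it\tilde\omega(p_2)}I_2^\circ e^{-it\tilde\omega(p_2)}.$$
This moves $X_1$ only as much as $I_2^\circ$ does, and $|Z_1-X_1|\le\sigma$.

We now make three replacements, recalling that $D-c_1|T|\ge20\sigma$.

First, $I_1$ lives in $\alpha_1\le3\sigma$, while $\chi B_2\chi-I_2^\circ$ lives in $\alpha_1\ge D-6\sigma$. By (i), $I_1I_2=I_1e^{iTh}I_2^\circ e^{-iTh}$.

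Second, Duhamel's formula gives
$$I_1\big(e^{iTh}I_2^\circ e^{-iTh}-I_2^\circ(T)\big)=i\int_0^TI_1e^{ish}\,[W,I_2^\circ(T-s)]\,e^{-ish}ds.$$
In both terms of the commutator, (ii) and (iii) allow us to insert the indicator of $\alpha_1\ge D-c_1|T-s|-7\sigma$ between the two factors. Since $W\in\mathfrak B$, and by (iv), the commutator is then supported on the left in $\alpha_1\ge D-c_1|T-s|-10\sigma$. But $I_1e^{ish}$ is supported on the right in $\alpha_1\le c_1|s|+4\sigma$. These sets are disjoint, so the integral is negligible.

Third, $I_1-I_1^\circ$ lives in $\alpha_2\le6\sigma$, while $I_2^\circ(T)$ lives in $\alpha_2\ge16\sigma$. So $I_1$ may be replaced by $I_1^\circ$. □

Put $b=(1-c_1)^2f_0^2$. Let $\epsilon_\ell=1$ if $D\le\ell/\lambda$ or $D\ge\lambda\ell$, and $\epsilon_\ell=0$ otherwise.

**Proposition 11.** *Given $K$ and $\varepsilon>0$, one can choose $\delta$, and then $\ell_0$, so that for all $\ell\ge\ell_0$*
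$$\operatorname{Re}(I_1I_2)\ \ge\ b\,\epsilon_\ell\,\chi^2\varphi(\xi/\ell)\chi^2-\varepsilon\,\langle\xi/\ell\rangle^{-K}.\tag{7}$$

*Proof.* Write $\hat x_i=\vec x_i/\ell$. The notation $o(1)$ refers to $\ell\to\infty$ at fixed $\delta$.

*Case $D\ge\lambda\ell$.* Here $I_1^\circ$ commutes with $p_2$, so $I_1^\circ I_2^\circ(T)=\mathcal TI_1^\circ I_2^\circ\mathcal T^*$. Up to $O(1/\ell)$, the product $I_1^\circ I_2^\circ$ has symbol
$$\chi_0^4\prod_{i=1,2}f(\hat x_i-y_i)\,(1+\vec n_i\cdot\nabla_{p_i}h_0)\ \ge\ b\,\chi_0^4\,\varphi(y-\hat x).$$
Apply (S2), then Lemma 9 with $T=0$ and $L=\ell$, and conjugate by $\mathcal T$. This gives
$$\operatorname{Re}\big(I_1^\circ I_2^\circ(T)\big)\ge b\,\chi_0^2\varphi(\xi/\ell)\chi_0^2-o(1)\langle\xi/\ell\rangle^{-K}.$$

By Lemma 10, passing to $I_1I_2$ on the left costs $O(D^{-\infty})$. Passing from $\chi_0$ to $\chi$ on the right costs the same. Indeed $\chi-\chi_0\in\mathfrak J$, and by Lemma 4 the operator $\varphi(\xi/\ell)$ lives in $|r|\ge\beta D$.

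Both errors are $D$-confined. By Lemma 9(b) they are bounded below by $-O(D^{-\infty})\langle\xi/D\rangle^{-K}$. Since $\langle\xi/\ell\rangle\le D\langle\xi/D\rangle$, (7) follows.

*Case $\ell/\beta\le D<\lambda\ell$.* Here $\epsilon_\ell=0$. The leading symbols of $I_1^\circ$ and $I_2^\circ$ are nonnegative, because the velocities have length at most $c_1$. Lemma 10 and (S1)–(S3) give $\operatorname{Re}(I_1I_2)\ge-o(1)$. Lemma 9 with $L=\lambda\ell$ gives (7).

*Case $D<\ell/\beta$.* Put $\tau=T/\ell$ and $v=\nabla_kh_0$, so that $|\tau|\le1/\beta$. Write $\approx$ for equality up to an operator of norm at most $C_E\delta+o(1)$, where $C_E$ is independent of $\delta$. By (4), $B_i\approx\operatorname{Op}(a_i)$, where
$$a_{1,2}=f\big(\hat x_{1,2}-R\mp\gamma(r)\big)\big(1\pm\vec n_{1,2}\cdot D\gamma(r)v\big)\ge0 .$$

Split $a_2=f(\hat x_2-R)+a'$. By Lemma 8(c), conjugation with $e^{iTh}$ changes the first term by at most $C_E\delta$.

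The symbol $a'$ is supported in $|r|\ge\rho$. Under the free flow, for times up to $|T|$, its support stays in $|r|\ge2$. By Duhamel's formula, (S1) and (S4), it therefore evolves freely up to $o(1)$. This flow displaces $R$ by at most $\delta/\beta$. Hence
$$e^{iTh}B_2e^{-iTh}\approx\operatorname{Op}(a_2^\tau),\qquad a_2^\tau(R,r,p):=a_2(R,r+\tau v,p)\ge0 .$$

Both $a_1$ and $a_2^\tau$ are independent of $p$ where $|r|\le2$. Such a symbol is the sum of a function of $y$ and a symbol supported in $|r|\ge1$. The first commutes with $\chi$ up to $O(1/\ell)$. Against the second, $\chi$ may be replaced by $\chi_0$. Thus $\chi$ commutes with both operators up to $o(1)$, and
$$I_1I_2\approx\chi^2\operatorname{Op}(a_1a_2^\tau)\chi^2 .$$

Suppose now that $D\le\ell/\lambda$, so that $D\le\ell/16$. On the support of the leading symbol of $\varphi(\xi/\ell)$ we have $|y_i-\hat x_i|\le1/8$. Hence $|r|\le5/32$ and $|\hat x_i-R|\le1/2$ there, and
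$$a_1a_2^\tau=f(\hat x_1-R)f(\hat x_2-R)\ge b.$$
So, for either value of $\epsilon_\ell$, (S2) gives
$$B:=\operatorname{Re}(I_1I_2)-b\,\epsilon_\ell\,\chi^2\varphi(\xi/\ell)\chi^2\ \ge\ -C_E\delta-o(1).$$

Apply Lemma 4 to the components of $Z_1,Z_2$, and to those of $X_2$ under $\mathcal T$. It shows that $B=\zeta B\zeta+o(1)$, where $\zeta$ is the indicator of $|X-\vec x|\le C_E'\ell$ and $C_E'$ is independent of $\delta$. Thus $B+C_E\delta\zeta\ge-o(1)$, and Lemma 9 yields
$$B\ge-C_E\delta\,\zeta-o(1)\langle\xi/\ell\rangle^{-K}.$$
Finally $\zeta\le C_{E,K}\langle\xi/\ell\rangle^{-K}$, with a constant independent of $\delta$. Choose $\delta$ small and then $\ell_0$ large. □

### 4.4 Summation over all resolutions

Put $\ell_j=2^j\ell_0$ and $m_j=(1-2^{-16})2^{-16j}$ for $j\ge0$. Define
$$\mathsf J^{\mu\nu}(x_1,x_2)=\sum_{j\ge0}m_j\operatorname{Re}\big(\mathsf J^\mu_{1,\ell_j}(x_1)\,\mathsf J^\nu_{2,\ell_j}(x_2)\big).\tag{8}$$
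This field is norm smooth, translation covariant and conserved in both arguments.

**Proposition 12.** *For suitable $\delta$ and $\ell_0$, and every nonzero $\psi\in\Pi\mathcal H$, the field $\langle\psi|\mathsf J\psi\rangle$ is a causal tensor current of total flux $\|\psi\|^2$. For each ball $O\subset\Sigma_0$,*
$$\text{flux through }O\times\Sigma_0\ \le\ C_O\,\|\langle X_1\rangle^{-8}\psi\|^2,\tag{9}$$
*and likewise for the second particle.*

*Proof.* Use (7) with $K=23$, and recall that $\chi\psi=\psi$. The number $\langle\psi|\mathsf J(n_1,n_2)\psi\rangle$ is at least a positive constant times the expectation of
$$\sum_j2^{-22j}\big(b\,\epsilon_{\ell_j}\varphi(\xi/\ell_j)-\varepsilon\langle\xi/\ell_j\rangle^{-23}\big).$$
This is a function of $\xi$, so we may estimate it pointwise. Put $s=\langle\xi/\ell_0\rangle$.

Splitting the sum at $2^j=s$ bounds the negative part by $C\varepsilon s^{-22}$, with $C$ absolute. For the positive part, note that the resolutions with $\epsilon_\ell=0$ lie in an interval of ratio $\lambda^2$. So some $j$ with $32s\le2^j\le256\lambda^2s$ has $\epsilon_{\ell_j}=1$, and for this $j$ we have $\varphi(\xi/\ell_j)=1$. The positive part is therefore at least $b(256\lambda^2s)^{-22}$.

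Since $b$ and $\lambda$ depend on $E$ only, we can fix $\varepsilon$ so small that the sum is at least a positive multiple of $s^{-22}$. This proves strict positivity on $\mathcal C$.

Now integrate (8) over $O\times O'\subset\Sigma_0\times\Sigma_0$ and let the ball $O'$ exhaust $\Sigma_0$. Since $\int_{O'}\mathsf J^0_{2,\ell}\to\chi^2$ strongly, the flux through $O\times\Sigma_0$ equals
$$\sum_jm_j\Big\langle\psi\Big|\int_O\ell_j^{-3}f\big((\vec x-Z_1)/\ell_j\big)d^3x\;\psi\Big\rangle .$$
As $O$ exhausts $\Sigma_0$, this tends to $\|\psi\|^2$. For fixed $O$, the $j$-th integral is at most 1 and vanishes unless $|X_1|\le C_O\ell_j$. Summing over $j$ gives (9). □

## 5 A covariant Cauchy localization observable for two interacting particles

Choose a locally finite family $g_a\in C_c^\infty(0,\infty)$ of real functions with $\sum_ag_a^2=1$. For each $a$, take $E>m+2$ with $\operatorname{supp}g_a\subset(0,E-1]$. Let $\Pi_a$ and $\mathsf J_a$ be given by Proposition 12.

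Take a real smooth function $u_a$ on the unit hyperboloid, supported so close to the time axis $e_0$ that the cutoff
$$G_a=g_a(M)\,u_a\big((H,P)/M\big)$$
satisfies $G_a=\Pi_aG_a$. Normalize it by $\int u_a(\Lambda^{-1}e_0)^2d\Lambda=1$, where $d\Lambda$ is the Haar measure of the Lorentz group. The vectors $\psi_{a,\Lambda}=G_aU(\Lambda)^*\psi$ then satisfy
$$\sum_a\int\|\psi_{a,\Lambda}\|^2d\Lambda=\|\psi\|^2 .$$

If $\psi$ has bounded energy, only finitely many $a$ and a compact set of $\Lambda$ contribute. For such $\psi$, define
$$j_\psi^{\mu\nu}(x_1,x_2)=\sum_a\int\Lambda^\mu{}_\alpha\Lambda^\nu{}_{\alpha'}\,\big\langle\psi_{a,\Lambda}\big|\mathsf J_a^{\alpha\alpha'}(\Lambda^{-1}x_1,\Lambda^{-1}x_2)\psi_{a,\Lambda}\big\rangle\,d\Lambda.\tag{10}$$

**Theorem 13.** *For every short-range interaction there is a covariant two-particle Cauchy localization observable $\mathsf A$ which satisfies GCC. For every nonzero $\psi$ of bounded energy, $j_\psi$ is a causal tensor current, and $\langle\psi|\mathsf A_S(\cdot)\psi\rangle$ is its flux measure on every spacelike Cauchy surface $S$.*

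*Proof.* The sets $\mathcal C$ and $\mathcal N$ are Lorentz invariant. By Proposition 12, each nonzero term of (10) is therefore a causal tensor current, and so is $j_\psi$. By Proposition 7, each term has total flux $\|\psi_{a,\Lambda}\|^2$ on every $S$. The total flux of $j_\psi$ is thus $\|\psi\|^2$.

The flux through a measurable $\Delta\subset S\times S$ is a densely defined quadratic form in $\psi$ which lies between $0$ and $\|\psi\|^2$. It defines an operator $0\le\mathsf A_S(\Delta)\le I$. Normalization, $\sigma$-additivity and absolute continuity pass from the dense domain to all vectors by this uniform bound. GCC follows from Proposition 7, and coherence follows from GCC.

Lorentz covariance follows from the invariance of $d\Lambda$. Translation covariance holds because each $\mathsf J_a$ has it and $G_a$ commutes with translations. □

**Remark 14.** (1) The construction is symmetric in the two particles, so it restricts to identical bosons.

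(2) The proof of Proposition 7 applies to any smooth foliation by spacelike Cauchy surfaces $t=\tau_s(\vec x)$, with $\sigma=\partial_s\tau_s$. It produces pairs of timelike world lines whose distribution on every leaf is given by $\mathsf A$. This is an interacting, positive-energy version of the model of [DGMZ]. ■

## 6 Newton-Wigner operators and scattering

We compare observables through the Wasserstein distance of their distributions, as in [W]. Put $X(t)=e^{itH}Xe^{-itH}$.

**Theorem 15.** *For every $E$ there is a constant $C_E$ with the following property. For all unit vectors $\psi$ with energy spectrum in $[0,E]$, all $t\in\mathbb R$, and all bounded Lipschitz functions $\phi$ on $\mathbb R^6$,*
$$\Big|\int\phi\,d\langle\psi|\mathsf A_{\Sigma_t}\psi\rangle-\langle\psi|\phi(X(t))\psi\rangle\Big|\le C_E\operatorname{Lip}\phi .$$
*By covariance, the same holds in every inertial frame.*

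*Proof.* We may take $t=0$. Let $G$ be a cutoff equal to 1 on the spectrum with $H\le E$. Let $Q\subset\Sigma_0$ be a unit cube at the origin, and let $\psi'$ be a Schwartz vector.

Consider the $(a,\Lambda)$ term of (10) for the vector $G\psi'$. Its flux through $Q\times\Sigma_0$ is the flux of $\mathsf J_a$ through $\Lambda^{-1}(Q\times\Sigma_0)$. By Proposition 7, this is at most the flux through $O\times\Sigma_0$, for a ball $O$ which can be chosen once for all contributing $\Lambda$. By (9), it is at most
$$C\,\|\langle X_1\rangle^{-8}G_aU(\Lambda)^*G\psi'\|^2 .$$
Lemma 3, together with $G\in\mathfrak B$, bounds this by $C\|\langle X_1\rangle^{-8}\psi'\|^2$. Summing over $a$ and integrating over $\Lambda$ gives
$$G\,\mathsf A_{\Sigma_0}(Q\times\Sigma_0)\,G\le C\langle X_1\rangle^{-16}.$$
The same holds for the second particle, and for translated cubes with translated weights.

Take a Naimark dilation $\mathsf A_{\Sigma_0}(\Delta)=\mathcal V^*1_\Delta(\hat X)\mathcal V$, and put $\mathcal Y=\mathcal VG$. For unit cubes $Q,Q'$ of $\mathbb R^6$, use the particle in whose coordinates the cubes are farther apart. This gives
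$$\|1_Q(\hat X)\,\mathcal Y\,1_{Q'}(X)\|\le C(1+\operatorname{dist}(Q,Q'))^{-8}.$$
The blocks of $\phi(\hat X)\mathcal Y-\mathcal Y\phi(X)$ are thus bounded by $C\operatorname{Lip}\phi\,(1+\operatorname{dist}(Q,Q'))^{-7}$. This is summable over $\mathbb Z^6$, so Schur's test gives
$$\|\phi(\hat X)\mathcal Y-\mathcal Y\phi(X)\|\le C\operatorname{Lip}\phi.$$
Take the matrix element between $\mathcal Y\psi$ and $\psi$, and use $\mathcal Y^*\mathcal Y\psi=G^2\psi=\psi$. □

**Corollary 16.** *Let $\psi,\psi_\pm$ be unit vectors with $\|e^{-itH}\psi-e^{-itH_0}\psi_\pm\|\to0$ as $t\to\pm\infty$. Then the law of $(\vec x_1/t,\vec x_2/t)$ under $\langle\psi|\mathsf A_{\Sigma_t}\psi\rangle$ converges weakly to the law of $(\nabla\omega(p_1),\nabla\omega(p_2))$ in the state $\psi_\pm$.*

*Proof.* By a spectral truncation we may assume that the energy is bounded. Apply Theorem 15 to $\phi(\cdot/t)$, and use $e^{itH_0}X_ie^{-itH_0}=X_i+t\nabla\omega(p_i)$. □

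## 7 Cauchy localization observables for arbitrary particle number

If accuracy is required only at infinite times, much more general systems can be treated.

Let $\mathfrak F$ be the Klein-Gordon Fock space, regarded as the space of incoming states. Let $\mathsf S$ be any unitary operator which commutes with its Poincaré representation. Let $\mathsf E^-$ be the projector valued measure whose outcome is the finite set of velocities of the particles, and put $\mathsf E^+=\mathsf S^*\mathsf E^-\mathsf S$.

Denote by $\Gamma(S)$ the space of finite subsets of $S$. Two configurations *influence* each other if every point of either is causally related to a point of the other. This defines regions of influence and GCC on the spaces $\Gamma(S)$.

**Theorem 17.** *There is a covariant family of normalized POVMs $\mathsf A_S$ on $\Gamma(S)$ which satisfies GCC and has the following property. For every unit $\psi\in\mathfrak F$, the law of the configuration on $\Sigma_t$, divided by $t$, converges weakly to $\langle\psi|\mathsf E^\pm\psi\rangle$ as $t\to\pm\infty$.*

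*Proof.* Since $\mathsf S$ commutes with the mass operator, we may treat the vacuum, the one-particle space and their complement $\mathfrak F'$ separately. The vacuum is given the empty configuration.

On the one-particle space $\mathsf S$ is a phase, and we use an observable $\mathsf T^g$ of [DM], which is covariant and satisfies GCC. Its momentum kernel $K$ is bounded, continuous and equal to 1 on the diagonal. The characteristic function of $\vec x/t$ is
$$\int K(p+\tfrac\eta t,p)\,\overline{\psi(p+\tfrac\eta t)}\,\psi(p)\,e^{it(\omega(p+\eta/t)-\omega(p))}d^3p\ \longrightarrow\ \int|\psi(p)|^2e^{i\eta\cdot\nabla\omega(p)}d^3p .$$

On $\mathfrak F'$ the four-momentum has absolutely continuous joint spectrum. So $\mathfrak F'$ embeds isometrically in some $L^2(\mathbb R^4;\mathfrak h)$, on which translations act as shifts. Extend $\mathsf E^\pm$ by giving the orthogonal complement the outcome $\{0\}$.

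*Construction.* Put $L_0=1$ and $L_{k+1}=2^{k+7}L_k$. Take random nested tilings of $\mathbb R^4$ by cubes of side $L_k$, with a translation invariant law. Put $s_0=0$. For $k\ge1$, take independent $s_k\in[100L_k,100\cdot2^kL_k]$ with $\log s_k$ uniformly distributed. For a cube $C$ of level $k$, with centre $y_C$ and parent $C'$, put $z^\pm(C)=y_C\pm s_ke_0$.

Given a velocity $u$, let $\gamma^\pm(C,u)$ be the following broken line. It leaves $z^\pm(C)$ toward the future (for $+$) or the past (for $-$), along the line of velocity $u$, for a time $s_{k+1}/4$. It then goes straight to $z^\pm(C')$. Both legs are timelike, because $s_k\le L_{k+1}\le s_{k+1}/100$.

Call $(C,\pm)$ *active* for $S$ if $S$ separates $z^\pm(C)$ from $z^\pm(C')$, where points of $S$ count as past. For each $y$, the points $z^\pm(C)$ with $y\in C$ lie on an inextendible timelike curve. Hence the cubes of the active pairs partition $\mathbb R^4$.

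Let $\Delta_{C,\pm}$ be the set of velocity configurations whose lines $\gamma^\pm(C,u)$ cut $S$ in a configuration belonging to $\Delta$. Define $\mathsf A^0_S(\Delta)$ as the compression to $\mathfrak F'$ of
$$\mathbb E\sum_{(C,\pm)\ \text{active}}1_C\,\mathsf E^\pm(\Delta_{C,\pm})\,1_C .$$
This is a normalized, translation covariant POVM.

*Causality.* Fix $\psi$. Draw the tilings, the numbers $s_k$, and a point $y$ with density $\|\psi(y)\|^2$. For each cube $C\ni y$ and each sign, draw velocities from $\mathsf E^\pm$ in the normalized state $1_C\psi$. The resulting lines form a union of inextendible timelike curves. Its intersection with any $S$ has law $\langle\psi|\mathsf A_S^0\psi\rangle$. This proves GCC.

*Asymptotics.* Translate a fixed spacelike hyperplane by $te_0$, and let $t\to+\infty$. Let $k$ be the last index with $s_k\le t$, so that $k\to\infty$. For each $N$, the event $Ns_k\le t\le s_{k+1}/N$ has probability tending to 1, because $\log s_k$ is uniform on an interval of length $k\log2$. Moreover $1_C\psi\to\psi$ in probability, where $C$ is the cube of level $k$ containing the origin.

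On this event, for large $N$, the pair $(C,+)$ is active and the hyperplane meets the first legs. It meets them within $O(t/N)$ of the points where it meets the rays from the origin with the same velocities. Letting $t\to\infty$ and then $N\to\infty$ gives the required limit. The case $t\to-\infty$ is symmetric.

*Covariance.* Average $\mathsf A^0$ over the Lorentz group as in Section 5, using a single normalized function of the total four-velocity. This preserves GCC. The function commutes with $\mathsf E^\pm$, and these measures are covariant. By dominated convergence, the limits add up to $\mathsf E^\pm$. □

## 8 Discussion

Theorems 13 and 15 show that positive energy, Poincaré covariance, interaction and exact causality of localization can hold together in 3+1 dimensions. The price is an unsharpness which, at bounded energy, does not grow with time or with the separation of the particles.

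The no-go results of the introduction are not contradicted. The positions are not canonical variables, and the current does not come from a multi-time wave equation with a potential. The probability density is strictly positive at bounded energy and has polynomial tails, as Hegerfeldt's theorems allow.

Theorem 17 shows that covariance and causality of localization, even with exact asymptotic velocities, do not restrict the scattering operator. It applies to any asymptotically complete theory of one massive scalar particle. It gives no accuracy at finite times, and in this respect it is much weaker than Theorem 15.

Several questions are not settled here. Uniform accuracy is proved only for two spinless particles of equal mass, and $C_E$ is not estimated. The observable is not unique, and we do not claim that it factorizes exactly when the particles are far apart. For three or more particles, merging one pair can make a position depend on a collision at spacelike separation, so a further idea seems necessary. As in [DM], the instruments that would realize these POVMs are not considered.

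## Appendix A. Proof of some lemmata

**Proof of Lemma 2.** All derivatives of $M_0$ of positive order are bounded, so $\langle Y\rangle^ne^{itM_0}\langle Y\rangle^{-n}$ grows polynomially in $t$. By Duhamel's formula and Definition 1(a), so does $\langle Y\rangle^ne^{itM}\langle Y\rangle^{-n}$. A second use of the formula gives the same for $\langle Y\rangle^n(e^{itM}-e^{itM_0})\langle Y\rangle^n$. Fourier inversion then shows that $T=g(M)-g(M_0)$ has $\langle Y\rangle^nT\langle Y\rangle^n$ bounded.

The operators $M^n$ and $M_0^n$ have the same domain, so $\langle q\rangle^nT$ and $\langle q\rangle^nT^*$ are bounded too. Thus $T$ and $T^*$ map $L^2$ into $\mathcal S$. The Hermite matrix of $T$ therefore decays rapidly, and its kernel is Schwartz. Continuity in $g$ follows from the closed graph theorem.

For $P$ in a compact set, (1) is a diffeomorphism in $q$. It and its inverse have bounded derivatives of all positive orders, including those in $P$. So $G-G_0$ is a smooth, compactly supported family of Schwartz kernels in the variable $k$ as well. Commutators with $R$ differentiate this family, and powers of $r$ are absorbed by the kernels. Hence $G-G_0\in\mathfrak J$. Finally, $G_0$ is a test function of the momenta, so $G_0\in\mathfrak B$. □

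**Proof of Lemma 3.** We first show that $U(\Lambda)G$ maps $\mathcal S(\mathbb R^6)$ into itself, locally uniformly in $\Lambda$. Expand in a Fourier series in $\mu$:
$$u_\Lambda(\mu)G(P,\mu)=\sum_{\nu\in\mathbb Z}u_\nu\,g_\nu(\mu),\qquad g_\nu(\mu)=g(\mu)e^{ia\nu\mu}.$$
Here $g$ is a test function equal to 1 on the $\mu$-support of $G$, and the period $2\pi/a$ exceeds the diameter of its support. Then $U(\Lambda)G=\sum_\nu u_\nu g_\nu(M)$.

By Lemma 2, each Schwartz seminorm of $g_\nu(M)\phi$ grows at most like a fixed power of $\nu$. A derivative of (2) in $\mu$ produces only components of $\nabla_P$, at fixed $q$, and of $q\times Y$. These commute with $g_\nu(M)$ and can be moved onto $\phi$. Integration by parts in $\mu$ thus gains arbitrary decay in $\nu$ without changing that power, and the series converges in $\mathcal S$.

Rotations preserve $\langle X_i\rangle$, so it suffices to treat boosts $e^{is\mathcal K}$ along a fixed direction $e$, for bounded $s$. For $\psi\in\mathcal S$, the curve $\psi_s=e^{is\mathcal K}G\psi$ is differentiable in $\mathcal S$. Take a cutoff $G'$ with $G'\psi_s=\psi_s$ for all these $s$. Up to a sign, the free generator is $\mathcal K_0=\sum_i\operatorname{Re}(e\cdot X_i\,\omega(p_i))$.

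Differentiating (2) shows that $\mathcal KG'$ is a finite sum of cutoffs, each multiplied by 1, by a component of $i\nabla_P$, or by a component of $q\times Y$. The operator $\mathcal K_0G_0'$ is the same sum with $M_0$ in place of $M$. By Lemma 2,
$$B:=(\mathcal K-\mathcal K_0)G'=(\mathcal KG'-\mathcal K_0G_0')-\mathcal K_0(G'-G_0')$$
is a sum of smooth, compactly supported families of Schwartz kernels, each multiplied by 1 or by a component of $R$. Since $R=X_i\mp r$ and the kernels absorb $r$, we have
$$B=B_0+\textstyle\sum_{l=1}^3B_lX_i^l,\qquad B_0,B_l\in\mathfrak B .$$

The operator $B'=B+B^*-G'B$ has the same form. It is symmetric on $\mathcal S$, and $\mathcal K\psi_s=(\mathcal K_0+B')\psi_s$. The commutator of $\mathcal K_0+B'$ with a monomial of degree at most $n$ in $X_i$ is a sum of such monomials with bounded coefficients on the left. Hence
$$N(s)=\sum_{|\alpha|\le n}\|X_i^\alpha\psi_s\|^2$$
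satisfies $|N'|\le CN$. Gronwall's inequality and $G\in\mathfrak B$ conclude the proof. □

**Proof of Lemma 4.** Let $g'$ be obtained from $g$ by deleting the blocks with $\operatorname{dist}(Q,Q')>\sqrt D$. Then $g-g'$ and $[g-g',\alpha]$ are $O(D^{-\infty})$, so we may replace $e^{itg}$ by $e^{itg'}$. With $y=D^{-1/2}$, a blockwise Taylor expansion gives
$$e^{y\alpha}g'e^{-y\alpha}=g'+y[\alpha,g']+O(y^2).$$
Hence $\|e^{y\alpha}e^{itg'}e^{-y\alpha}\|\le\exp\big(|t|(c_1y+Cy^2)\big)$. The operator in the statement, with $g'$ in place of $g$, therefore has norm at most $\exp(C-\beta\sqrt D)$. □
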